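\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\gPGU}{\mathbf{PGU}}
\DeclareMathOperator{\gGU}{\mathbf{GU}}
\DeclareMathOperator{\gGL}{\mathbf{GL}}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\title[$R$-triviality in outer type $\mathsf A$]{Discriminant algebras and $R$-triviality of adjoint groups of outer type $\mathsf A$}
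\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Adjoint group, unitary involution, discriminant algebra, $R$-equivalence, stable rationality}
\subjclass[2020]{Primary 11E57; Secondary 14E08, 20G15}

\begin{document}
\begin{abstract}
Let $(B,\tau)$ be a central simple algebra of even index with unitary involution, in characteristic different from $2$. We determine when $\gPGU(B,\tau)$ is $R$-trivial and when it is stably rational, except if $B$ has even coindex and the discriminant algebra is split. This settles, in every degree, the case of the generic unitary extension of a nonsplit algebra with orthogonal involution of nontrivial discriminant. We also classify the $R$-trivial adjoint groups of type $^2\mathsf A_5$, and show that the adjoint group of a generic hermitian form of even dimension $n$ is $R$-trivial exactly when $n\leq6$.
\end{abstract}
\maketitle

\section{Introduction}

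This paper asks which adjoint groups of outer type $\mathsf A$ are $R$-trivial. Over a field $F$ of characteristic different from $2$, such a group is $\gPGU(B,\tau)$, where $B$ is a central simple algebra over a quadratic extension $K=F(\sqrt x)$ and $\tau$ is a unitary involution fixing $F$. It is \emph{$R$-trivial} if its points over each extension of $F$ form a single $R$-equivalence class. Stably rational groups have this property \cite[Prop.~1]{Mer96}.

If $\deg B$ is odd the group is rational \cite{VK85}. If $\deg B=4$ the question was answered by Merkurjev \cite[Th.~3]{Mer96}. Examples of higher degree that are not $R$-trivial were found by Berhuy--Monsurr\`o--Tignol \cite{BMT04}; see also \cite{PS15}. The most general result we know is due to Barry and Tignol \cite{BT18}. They call $(A,\sigma)\otimes(K,\iota)$ a \emph{unitary extension} of an algebra with involution of the first kind $(A,\sigma)$, where $\iota$ is the conjugation of $K/F$. The extension is \emph{generic} if $A$ is defined over a field $k$ and $F=k(x)$ with $x$ an indeterminate. Their Theorem~1.2 states that the generic unitary extension of an orthogonal involution gives a group that is not $R$-trivial, provided $A$ is not split, $\disc\sigma\neq1$, $\deg A\equiv0\bmod4$ and $k$ has characteristic $0$. In degree $2\bmod4$ they obtain particular examples.

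Our main result is a necessary and sufficient condition, and it does not assume that $(B,\tau)$ is a unitary extension. The \emph{coindex} of $B$ is $\deg B/\ind B$. We write $F(D)$ for the function field of the Severi--Brauer variety of a central simple $F$-algebra $D$.

\begin{theorem}\label{thm:main}
Suppose $\ind B$ is even, and let $D$ be the discriminant algebra of $(B,\tau)$. Assume that $D$ is not split or that the coindex of $B$ is odd. The following are equivalent:
\begin{enumerate}
\item[(a)] $\gPGU(B,\tau)$ is stably rational;
\item[(b)] $\gPGU(B,\tau)$ is $R$-trivial;
\item[(c)] $\deg B\equiv2\bmod4$, and $\tau$ is hyperbolic over $F(D)$;
\item[(d)] $\deg B\equiv2\bmod4$, and over some odd-degree extension of $F$, $(B,\tau)$ is a unitary extension of an algebra with symplectic involution.
\end{enumerate}
\end{theorem}

The theorem covers every division algebra of even degree and every algebra of even index and degree $2\bmod4$. For generic unitary extensions it removes the restrictions on degree and characteristic from \cite[Th.~1.2]{BT18}, and identifies all the exceptions.

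\begin{theorem}\label{thm:generic}
Let $(A,\sigma)$ be a nonsplit central simple algebra with orthogonal involution of discriminant $\delta$ over a field $k$ of characteristic different from $2$, and let $(B,\tau)$ be its generic unitary extension.
\begin{enumerate}
\item Suppose $\delta$ is not trivial. Then $\gPGU(B,\tau)$ is $R$-trivial if and only if $\sigma$ is hyperbolic over $k(\sqrt\delta)$. In that case $\deg A\equiv2\bmod4$ and the group is stably rational.
\item If $\delta$ is trivial and $A$ has odd coindex, then $\gPGU(B,\tau)$ is not $R$-trivial.
\end{enumerate}
\end{theorem}

These theorems are proved in Section~\ref{sec:ext} by means of two obstructions. The first, in Section~\ref{sec:coindex}, counts divisors of odd degree on the group. The second, in Section~\ref{sec:pfister}, is a Pfister form, which becomes available after a suitable extension of the base field.

\medbreak
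The last section deals with algebras of odd index, which behave differently.

\begin{theorem}\label{thm:odd}
\begin{enumerate}
\item If $\ind B$ is odd and $\deg B\leq6$, then $\gPGU(B,\tau)$ is $R$-trivial.
\item Let $K/F$ be any quadratic field extension, let $n\geq8$ be even, and let $t_1,\dots,t_n$ be indeterminates. For the hermitian form $h=\qf{t_1,\dots,t_n}$ over $K(t_1,\dots,t_n)$, the group $\gPGU(h)$ is not $R$-trivial.
\end{enumerate}
\end{theorem}

For hermitian forms of dimension $6$ and trivial discriminant, (1) follows from \cite[Th.~1.1]{PTW12}. The groups in (2) are split by a quadratic extension. The proof of (2) also shows that $\mathbf{PGO}^+(\qf{1,-x}\otimes\qf{t_1,\dots,t_n})$ is not $R$-trivial. Archita and Becher \cite[\S1]{AB25} noted that no such tensor product of even-dimensional forms was known.

Theorems~\ref{thm:main} and \ref{thm:odd} together give the analogue of Merkurjev's classification in the next rank where the question arises.

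\begin{corollary}
An adjoint group $\gPGU(B,\tau)$ of type $^2\mathsf A_5$ is $R$-trivial if and only if $\ind B$ is odd or $\tau$ is hyperbolic over $F(D)$.
\end{corollary}

In even degree at least $8$, two families remain unclassified: algebras of odd index, and algebras of even coindex with split discriminant algebra. Condition (c) is not the right criterion there, as hyperbolic involutions show.

\subsection*{Notation}
All fields have characteristic different from $2$. Our references are \cite{KMRT98} for involutions and \cite{EKM08,Lam05} for quadratic forms. We write $N=N_{K/F}$ and $\pf{a_1,\dots,a_r}=\bigotimes\qf{1,-a_i}$. The norm form of a quaternion algebra $Q$ is $n_Q$, and its canonical involution is $\gamma$. The algebra with involution adjoint to a form $h$ is $\Ad(h)$.

For an extension $E/F$, put $K_E=K\otimes_FE$ and $(B,\tau)_E=(B,\tau)\otimes_FE$. If $K_E$ is not a field, we count $(B,\tau)_E$ as hyperbolic. Let $G(B,\tau)\subset F^\times$ be the group of multipliers $\mu(g)=\tau(g)g$ of similitudes. Let $H(B,\tau)$ be the subgroup generated by the norms from finite extensions of $F$ over which $\tau$ is hyperbolic. By our convention it contains $N(K^\times)$, hence $F^{\times2}$. Merkurjev \cite[Th.~1]{Mer96} proved that $\mu$ induces an isomorphism
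\begin{equation}\label{eq:mer}
\PGU(B,\tau)/R\simeq G(B,\tau)/H(B,\tau).
\end{equation}
When $(B,\tau)=\Ad(h)$ we write $G(h)$, $H(h)$ and $\gPGU(h)$. The first two groups depend only on the Witt class of $h$.

\section{Discriminant algebras and scalar extension}

We use the following known results.
\begin{enumerate}
\item[(F1)] Hermitian forms over $(K,\iota)$ or $(Q,\gamma)$ are classified by their trace forms $v\mapsto h(v,v)$ (Jacobson; see \cite[Ch.~10, \S1]{Sch85}).
\item[(F2)] An involution that is hyperbolic over an odd-degree extension is hyperbolic \cite[Prop.~1.2]{BL90}.
\item[(F3)] A skew-hermitian form over $(Q,\gamma)$ that is hyperbolic over $F(Q)$ is hyperbolic \cite{Dej01,PSS01}.
\item[(F4)] The norm of a multiplier over a finite extension is a multiplier \cite[(12.21)]{KMRT98}.
\item[(F5)] If a nondegenerate quadratic form over a smooth integral variety is hyperbolic at the generic point, it is hyperbolic at every point. The same holds for hyperbolicity of involutions and for splitting of Azumaya algebras.
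\end{enumerate}
The last statement is the usual specialization argument: each condition asks for a point on a projective scheme, and a regular point is the center of a place with the same residue field.

We also note that over some odd-degree extension of $F$ the index of $B$ becomes equal to the $2$-part of $\ind B$. Indeed, take a Galois extension of $F$ that contains $K$ and splits $B$, and pass to the fixed field of a Sylow $2$-subgroup.

Let $\deg B=2m$. The discriminant algebra $D=D(B,\tau)$ is central simple over $F$, of exponent at most $2$. It has the following properties \cite[(10.30), (10.33), (10.35)]{KMRT98}.
\begin{enumerate}
\item[(D1)] $D_K\sim B^{\otimes m}$.
\item[(D2)] For a unitary extension of $(A,\sigma)$, we have $D\sim A^{\otimes m}$ if $\sigma$ is symplectic, and $D\sim A^{\otimes m}\otimes(x,\disc\sigma)$ if $\sigma$ is orthogonal.
\item[(D3)] For a hermitian form $h$ over $K$, we have $D\sim(x,\disc h)$. This is the Clifford invariant of the trace form of $h$.
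\end{enumerate}
Let $F_B$ be the function field of the Weil transfer $R_{K/F}\SB(B)$. Then $B$ splits over $F_B$, and $\Br(F)\to\Br(F_B)$ is injective because $B$ has trivial corestriction \cite[Cor.~2.12]{MT95}. Applying (D3) over $F_B$, we see that $D$ is split when $\tau$ is hyperbolic, and that its Brauer class is additive on orthogonal sums of forms whose adjoint algebras have even degree.

Finally, let $\Delta$ be a quaternion $K$-algebra with a unitary involution, and let $w\in\Delta^\times$ be symmetric. By Albert's theorem \cite[(2.22)]{KMRT98},
\[
\Ad(\qf w)\simeq(Q_w,\gamma)\otimes(K,\iota)
\]
for a quaternion $F$-algebra $Q_w$. By (D2), $Q_w$ represents the discriminant algebra of $\qf w$. By \cite[(10.36)]{KMRT98},
\begin{equation}\label{eq:Qw}
Q_{w_1}\otimes Q_{w_2}\sim\bigl(x,\Nrd(w_1w_2)\bigr).
\end{equation}

\section{Algebras of odd coindex}\label{sec:coindex}

Here we show that the generic point of the group is not $R$-equivalent to $1$. A parity count of divisors on a conic plays a similar role for type $\mathsf D$ in \cite[Lemma~7]{Mer96}; see also \cite[\S3]{BR26}.

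\begin{proposition}\label{prop:coindex}
If $n=\deg B$ is divisible by $4$ and the coindex of $B$ is odd, then $\gPGU(B,\tau)$ is not $R$-trivial.
\end{proposition}

\begin{proof}
Let $X=\gPGU(B,\tau)$ and $E=F(X)$. The variety $X_K=\mathbf{PGL}_1(B)$ is the complement in $\PP(B)$ of the irreducible hypersurface $\Nrd=0$. So the degree of divisors gives an isomorphism $\Pic(X_K)\simeq\Z/n\Z$. For a prime divisor $z$ of $X_K$, let $v_z$ be its valuation on $K_E$, with ring $\mathcal O_z$ and uniformizer $\varpi_z$, and let $\bar z$ be its conjugate over $F$.

By Hilbert's Theorem 90, the generic point of $X$ lifts to a similitude $g$ of $(B,\tau)_E$. For each $z$ there is an integer $a_z$ such that $\varpi_z^{-a_z}g$ is a unit of $B\otimes_K\mathcal O_z$. Up to a factor in $K_E^\times$, the element $g$ is the generic element of $B$ divided by one of its coordinates. Hence
\begin{equation}\label{eq:az}
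\sum_z a_z\deg z\equiv-1\bmod n,\qquad\text{and}\qquad v_z\bigl(\mu(g)\bigr)=a_z+a_{\bar z}.
\end{equation}
Thus $\sum a_zz$ generates $\Pic(X_K)$, and its sum with its conjugate is principal. It follows that $\deg\bar z\equiv-\deg z\bmod n$ for all $z$. As $4$ divides $n$, conjugation exchanges the prime divisors of degree $1\bmod4$ with those of degree $3\bmod4$. Define
\[
\varepsilon\colon E^\times\to\Z/2\Z,\qquad \varepsilon(f)=\sum_{\deg z\equiv1\bmod4}v_z(f).
\]
By \eqref{eq:az}, $\varepsilon(\mu(g))=\sum_{\deg z\text{ odd}}a_z=1$. By \eqref{eq:mer}, it remains to show that $\varepsilon$ vanishes on $H((B,\tau)_E)$.

For $f\in K_E^\times$ we have $\varepsilon(Nf)=\sum_{\deg z\text{ odd}}v_z(f)=0$, since principal divisors have even degree. This takes care of the extensions of $E$ that contain $K$.

Let $L/E$ be finite, with $K_L$ a field and $\tau_L$ hyperbolic. Then $B_L$ has a right ideal of reduced dimension $n/2$. Let $z$ have odd degree, and let $\kappa$ be the residue field of an extension of $v_z$ to $K_L$. The variety of such ideals is projective, so $\ind(B\otimes_K\kappa)$ divides $n/2$. On the other hand $K$ is infinite, as $B$ is not split. Projection from a $K$-point outside the closure of $z$ shows that $K(z)$ has odd degree over a purely transcendental extension of $K$. So $B$ still has odd coindex over $K(z)$, and $[\kappa:K(z)]$ must be even. Therefore $v_z$ is even on all norms from $K_L$ to $K_E$, and $\varepsilon$ vanishes on $N_{L/E}(L^\times)$.
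\end{proof}

\section{Reduction to multiples of Pfister forms}\label{sec:pfister}

We first treat hermitian forms of a special shape over a quaternion $K$-algebra $\Delta$ with unitary involution. Let $w_1,w_2\in\Delta^\times$ be symmetric, and let $\pi$ be an $r$-fold Pfister form over $F$ with $r\geq0$. Put $Q_i=Q_{w_i}$ and
\begin{equation}\label{eq:model}
h'=\qf{w_1}\perp\pi\otimes\qf{w_2},\qquad d=\Nrd(w_1w_2),\qquad\rho=\pf{x,d}\otimes\pi.
\end{equation}
Our obstruction is the map $\mu\mapsto\pf\mu\otimes\rho$. For $r=0$ it is the cup product with the discriminant algebra used in \cite{BMT04}.

\begin{lemma}\label{lem:model}
Suppose that
\begin{enumerate}
\item[(i)] $\rho$ is anisotropic over $F(Q_1)$, and
\item[(ii)] $n_{Q_2}\otimes\pi$ is anisotropic over $K$.
\end{enumerate}
Then $\gPGU(h')$ is not $R$-trivial.
\end{lemma}

\begin{proof}
We claim that $\rho_L$ is hyperbolic whenever $h'_L$ is. We may assume $K_L$ is a field. If $r=0$, the discriminant algebra of $h'$ is equivalent to $(x,d)$ by \eqref{eq:Qw}, and the claim follows. If $r\geq1$, it is equivalent to $Q_1$, so $L$ splits $Q_1$. Then $\Delta_L$ is split and $\qf{w_1}_L$ is hyperbolic, so $\pi\otimes\qf{w_2}$ is hyperbolic over $L$. By \eqref{eq:Qw} and (D3), $\qf{w_2}_L$ is Morita equivalent to a binary hermitian form whose trace form is similar to $\pf{x,d}$. This proves the claim. With (F4) we obtain
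\begin{equation}\label{eq:Hrho}
H(h'_E)\subset G(\rho_E)\qquad\text{for every extension $E/F$.}
\end{equation}

Let $q$ and $z$ be generic elements of $Q_1$ and $K$, defined over a rational function field $E_0$ in six variables. Put
\[
\mu=\Nrd(q),\qquad\nu=N(z),\qquad\varphi=\pf{\mu\nu}\otimes n_{Q_2}\otimes\pi,\qquad E=E_0(\varphi).
\]
Over $E$, the element $\mu\nu$ is a multiplier of $n_{Q_2}\otimes\pi$. By (F1) it is a multiplier of $\Ad(\pi)\otimes(Q_2,\gamma)$, hence of $\pi\otimes\qf{w_2}$. So is the norm $\nu$, and therefore so is $\mu$. As $\mu$ is also a multiplier of $\qf{w_1}$, we have $\mu\in G(h'_E)$.

Suppose $\mu\in H(h'_E)$. By \eqref{eq:Hrho}, the form $\psi=\pf\mu\otimes\rho$ is hyperbolic over $E_0(\varphi)$. Both $\psi$ and $\varphi$ are $(r+3)$-fold Pfister forms. By the subform theorem \cite[Th.~22.5]{EKM08}, over $E_0$ either $\psi$ is hyperbolic or $\psi\simeq\varphi$.

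The residue field of the $\mu$-adic valuation of $E_0$ is purely transcendental over $F(Q_1)$, and the second residue form of $\psi$ is similar to $\rho$. By (i), $\psi$ is not hyperbolic. The residue field of the $\nu$-adic valuation is purely transcendental over $K$. There the second residue form of $\psi$ is zero, while that of $\varphi$ is similar to $n_{Q_2}\otimes\pi$. By (ii), $\psi\not\simeq\varphi$. Hence $\mu\notin H(h'_E)$.
\end{proof}

We now bring a general form into the shape \eqref{eq:model} over the function field of a smooth variety. Conditions (i) and (ii) will be checked separately, over two different extensions of $F$.

\begin{proposition}\label{prop:reduction}
Suppose $\ind B$ is even and one of the following holds:
\begin{enumerate}
\item $\deg B\equiv0\bmod4$ and $D$ is not split;
\item $\deg B\equiv2\bmod4$ and $\tau$ is not hyperbolic over $F(D)$.
\end{enumerate}
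Then $\gPGU(B,\tau)$ is not $R$-trivial.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to index $2$.} We may extend scalars as long as the hypotheses persist. In case (2), an odd-degree extension reduces the index to $2$, and (F2) applies. In case (1), let $Z$ be the Weil transfer of the variety $\SB_2(B)$ of right ideals of reduced dimension $2$. It has a point over $F_B$, so $D$ is not split over $F(Z)$ by (F5). Moreover $Z_K\simeq\SB_2(B)\times\SB_2(B^{\mathrm{op}})$ has a point over any extension of $K$ where $B$ has index exactly $2$. Such extensions exist, since $B$ is split by an odd-degree extension followed by a tower of quadratic extensions. By (F5), $B$ has index exactly $2$ over $K(Z)$, and we replace $F$ by $F(Z)$.

We may thus assume $(B,\tau)=\Ad(h)$, where $h$ has rank $m$ over a quaternion division algebra $\Delta$ with center $K$.

\smallbreak
\emph{Step 2: the leading form.} Let $M_0=F_B$ in case (1) and $M_0=F(D)$ in case (2). Then $K_{M_0}$ is a field, and it splits $\Delta$ (use (D1) in case (2)). Fix a Morita equivalence. Then $h$ corresponds to a hermitian form of dimension $2m$ over $K_{M_0}$. Its trace form $q$ lies in $I^2M_0$ and is not hyperbolic. By (D3), the Clifford invariant of $q$ is nontrivial in case (1) and trivial in case (2).

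By generic splitting \cite[\S25]{EKM08}, there is an extension $M/M_0$ over which the anisotropic part of $q$ is $s\rho_0$, with $s\in M^\times$ and $\rho_0$ a Pfister form. The field $M$ is reached by a tower of function fields of forms of dimension at least $6$, so $\Br(M_0)\to\Br(M)$ is injective. Since $q$ is hyperbolic over $M(\sqrt x)$ but not over $M$, the algebra $K_M$ is a field and
\[
\rho_0\simeq\pf{x,d_0,c_1,\dots,c_r}\qquad\text{for some $d_0,c_1,\dots,c_r\in M^\times$.}
\]
The Clifford invariant shows that $r=0$ in case (1) and $r\geq1$ in case (2). In both cases $m+1+2^r$ is even, say equal to $2j$.

\smallbreak
\emph{Step 3: the parameter variety.} Let $U$ be the $F$-variety of tuples $(w_1,w_2,t_1,\dots,t_r)$, where the $w_i$ are symmetric units of $\Delta$ and the $t_i$ are nonzero scalars. It is open in an affine space. Over $U$, define $h'$ and $\rho$ by \eqref{eq:model} with $\pi=\pf{t_1,\dots,t_r}$. Let $X\to U$ and $C\to U$ be the schemes of Lagrangian submodules of $h\perp-h'$ and of $\qf{w_1}$ respectively. They are twisted Grassmann bundles, so $X$ and $X\times_UC$ are smooth and geometrically integral. Over $E=F(X)$, the forms $h$ and $h'$ are Witt equivalent. It therefore suffices to verify (i) and (ii) of Lemma~\ref{lem:model} over $E$.

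The variety $X_K$ is the product of $U_K$ and the Grassmannian of rank $j$ submodules of $\Delta^{2j}$. This Grassmannian contains the affine space $M_j(\Delta)$ as an open subset. Hence $K_E$ is purely transcendental over $K(t_1,\dots,t_r)$. Over $K_E$ we have $n_{Q_2}\otimes\pi\simeq n_\Delta\otimes\pf{t_1,\dots,t_r}$, which is anisotropic. This proves (ii).

For (i), choose an $M$-point of $U$ as follows. Let $t_i=c_i$, and let $\qf{w_1}$ and $\qf{w_2}$ correspond under the Morita equivalence to $\qf{1,-1}$ and $s\qf{1,-d_0}$. At this point $\qf{w_1}$ is hyperbolic, and so is $h\perp-h'$ by (F1). Hence the point lifts to $X\times_UC$. By \eqref{eq:Qw} and (D3), the value of $\rho$ there is the anisotropic form $\rho_0$. By (F5), $\rho$ is not hyperbolic over the function field of $X\times_UC$. That field contains $E$ and splits $Q_1$. So the Pfister form $\rho$ is not hyperbolic over $E(Q_1)$, which proves (i).
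\end{proof}

\section{Unitary extensions}\label{sec:ext}

\subsection{Symplectic involutions}

We now study condition (c) of Theorem~\ref{thm:main}. A priori the discriminant algebra could have index $4$. A Chern class computation rules this out.

\begin{lemma}\label{lem:index}
Suppose $\deg B=2m$ with $m$ odd, $\ind B=2$, and $\tau$ is hyperbolic over $F(D)$. Then $\ind D=2$.
\end{lemma}

\begin{proof}
By (D1) we have $D_K\sim B$, so $\ind D$ is $2$ or $4$. Suppose it is $4$. Let $X$ be the Severi--Brauer variety of the underlying division algebra. All its closed points have degree divisible by $4$. Let $Y$ be the $F$-variety of isotropic right ideals of $(B,\tau)$ of reduced dimension $m$. By hypothesis, $Y$ has a point over $F(X)$.

Over a separable closure, $X$ becomes $\PP^3$, with hyperplane class $\eta$. The variety $Y$ becomes the Grassmannian of $m$-planes in $2m$-space, with tautological subbundle $\mathcal S$ and quotient $\mathcal Q$. Put $s=c_1(\mathcal S^\vee)=c_1(\mathcal Q)$. Galois automorphisms that are nontrivial on $K$ act by duality. So they exchange $c_2(\mathcal S^\vee)$ and $c_2(\mathcal Q)$, whose sum is $s^2$.

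Since $D_K\sim B$, the tautological ideals on $X_K$ and on $Y_K=\SB_m(B)$ can both be viewed as bundles of $B$-modules. The $B$-linear maps from the second to the first form a vector bundle $\mathcal E$ on $(X\times Y)_K$, which is geometrically $\mathcal S^\vee\otimes\mathcal O(-1)$. Its geometric Chern classes are
\[
c_1(\mathcal E)=s-m\eta,\qquad c_2(\mathcal E)=c_2(\mathcal S^\vee)-(m-1)s\eta+\tbinom m2\eta^2.
\]

The obstruction to defining a Galois-invariant divisor class over $F$ lies in $\Br(F)$. For $\eta$ it is $[D]$. For $s$ it is a class $\beta$ that vanishes wherever $Y$ has a point, in particular over $F(X)$. By Amitsur's theorem, $\beta$ is $0$ or $[D]$. The formula for $c_1(\mathcal E)$ gives $\beta_K=[D_K]\neq0$, so $\beta=[D]$. Thus $s-\eta$ and $2\eta$ are defined over $F$.

The class $\alpha=(s-\eta)^2-N_{K/F}\,c_2(\mathcal E)\in\mathrm{CH}^2(X\times Y)$ is geometrically congruent to $\eta^2$ modulo $2$. Multiply $\alpha$ by the closure of the graph of a rational map $X\dashrightarrow Y$, and push forward to $X$. By the projection formula, the result is a $1$-cycle of odd degree. Intersecting with $2\eta$ gives a $0$-cycle on $X$ of degree $2\bmod4$, a contradiction.
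\end{proof}

\begin{proposition}\label{prop:descent}
Under the hypotheses of Lemma~\ref{lem:index}, there are a quaternion $F$-algebra $Q$ and a quadratic form $\phi$ over $F$ such that
\[
(B,\tau)\simeq\Ad(\phi)\otimes(Q,\gamma)\otimes(K,\iota).
\]
\end{proposition}

\begin{proof}
Let $Q$ be the quaternion algebra equivalent to $D$. Then $\tau$ is adjoint to a hermitian form over the division algebra $(Q_K,\gamma\otimes\iota)$, and this form is hyperbolic over $F(Q)$. We show by induction on the rank that every such form $h$ has a diagonalization with entries in $F$. The forms $\qf a$ with $a\in F^\times$ are hyperbolic over $F(Q)$, so it suffices to show that $h$ represents an element of $F^\times$. This is clear if $h$ is isotropic.

If $h$ is anisotropic, write $h=h_++\sqrt x\,h_-$, where $h_\pm$ take values in $Q$. On the underlying $Q$-space, $h_+$ is hermitian, and $h_-$ is skew-hermitian and nondegenerate. A Lagrangian of $h$ over $F(Q)$ is also one of $h_-$. By (F3), $h_-(v,v)=0$ for some $v\neq0$. Then $h(v,v)=h_+(v,v)\in F^\times$.
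\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We know that (a)$\Rightarrow$(b). Propositions~\ref{prop:coindex} and \ref{prop:reduction} give (b)$\Rightarrow$(c). For (c)$\Rightarrow$(d), pass to an odd-degree extension over which $\ind B=2$ and apply Proposition~\ref{prop:descent}.

Assume (d), with $F'/F$ of odd degree. By (D2), $D_{F'}$ has index at most $2$, so $D$ is equivalent to a quaternion $F$-algebra $Q$. Hermitian forms over $(Q,\gamma)_{F'}$ have diagonalizations with central entries. Hence over $F'$ we have $(B,\tau)\simeq\Ad(\phi)\otimes(Q,\gamma)\otimes(K,\iota)$ with $\dim\phi$ odd. We claim that
\begin{equation}\label{eq:G}
G\bigl((B,\tau)_E\bigr)=N(K_E^\times)\cdot\Nrd(Q_E^\times)
\end{equation}
whenever $K_E$ is a field. Both sides contain the squares and are stable under scalar extension and norms. After an odd-degree extension of $E$, we may therefore assume $F'\subset E$.

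The factor $\Ad(\phi)$ does not change the multipliers, by the argument given in \cite[\S2]{AB26} for involutions of the first kind. Namely, $\phi$ divides an odd integer in the Witt ring \cite[Ch.~VIII, Th.~8.13]{Lam05}, and Witt groups of hermitian forms have no odd torsion \cite[Th.~5.1]{Sch70}. So $\pf\mu\otimes\phi\otimes h$ is hyperbolic only if $\pf\mu\otimes h$ is. The group of similitudes of $(Q,\gamma)\otimes(K,\iota)$ over $E$ is $K_E^\times\cdot Q_E^\times$, and \eqref{eq:G} follows.

We finish with a comparison of groups in the manner of \cite{Mer96}. Let $\mathbf M=R_{K/F}\mathbf G_m\times\gGL_1(Q)$, and
\[
\mathbf P=\{(g,z,q)\in\gGU(B,\tau)\times\mathbf M\mid\mu(g)=N(z)\Nrd(q)\}.
\]
By \eqref{eq:G}, the projections of $\mathbf P$ to $\mathbf M$ and to $\gGU(B,\tau)$ have rational sections. The kernel of the first is $\mathbf U(B,\tau)$, which is rational by the Cayley transform. So $\mathbf P$ is rational. The kernel of the second is isomorphic as a variety to $\{\Nrd(q)=N(z)\neq0\}$. This is open in the cone over an isotropic quadric, hence rational. Thus $\gGU(B,\tau)$ is stably rational. It is birational to $\gPGU(B,\tau)\times R_{K/F}\mathbf G_m$, which gives (a).
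\end{proof}

\subsection{Orthogonal involutions}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $\deg A=2m$ and $\ell=k(\sqrt\delta)$, so $\ell=k$ in case (2). As $K=k(\sqrt x)$ is purely transcendental over $k$, the index $\ind B=\ind A$ is even. If $\delta$ is not trivial, then $D\sim A^{\otimes m}\otimes(x,\delta)$ is ramified at $x$, so it is not split. Theorem~\ref{thm:main} therefore applies in both cases.

Suppose $\gPGU(B,\tau)$ is $R$-trivial. Then $m$ is odd, so $A$ is equivalent to a quaternion algebra $Q$. Over $\ell'=\ell(Q)$, the involution $\sigma$ is adjoint to a quadratic form $q$. Since $\ell'(x)$ splits $D$, condition (c) shows that $\qf{1,-x}\otimes q$ is hyperbolic over $\ell'(x)$. Taking a residue at $x$, we see that $q$ is hyperbolic. By (F3), $\sigma_\ell$ is hyperbolic. This is impossible in case (2), where $\ell=k$ and the coindex is odd.

Conversely, suppose $\delta$ is not trivial and $\sigma_\ell$ is hyperbolic. Since $A$ is not split, \cite[Th.~3.3]{BST93} gives $i\in A$ with $\sigma(i)=-i$ and $i^2=\delta$. Then $\disc\sigma=(-1)^m\Nrd(i)=\delta^m$, so $m$ is odd. The centralizer of $i$ has odd degree $m$ and exponent at most $2$, so it is split. The involution $\sigma$ restricts to a unitary involution on it. Diagonalizing the corresponding hermitian form yields a $\sigma$-stable subalgebra $\Ad(\phi)\subset A$, where $\phi$ is a quadratic form of dimension $m$ over $k$. Hence $(A,\sigma)\simeq\Ad(\phi)\otimes(Q,\sigma_0)$ for a quaternion algebra with involution $(Q,\sigma_0)$. Albert's theorem, applied to $(Q,\sigma_0)\otimes(K,\iota)$, shows that condition (d) holds.
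\end{proof}

\section{Algebras of odd index}\label{sec:odd}

Both parts of Theorem~\ref{thm:odd} concern common reduced norms of quaternion algebras $(x,b_i)$. The difference between them is the difference between three algebras and four.

\subsection{Case $\deg B\leq6$}

\begin{proof}[Proof of Theorem~\ref{thm:odd}(1)]
We may assume $\deg B$ is even. The hypotheses persist under scalar extension, so it suffices to prove $G(B,\tau)=H(B,\tau)$. By taking norms from an odd-degree splitting field, we may assume $(B,\tau)=\Ad(h)$ for a hermitian form $h$ over $K$. We may also take $h$ anisotropic and nonzero.

Let $g$ be a similitude whose multiplier $\mu$ is not in $N(K^\times)$. We decompose $h$ as Elman and Lam \cite[Cor.~2.3]{EL73} do for quadratic forms. For $v\neq0$, the vectors $v$ and $gv$ span a plane $s\qf{1,-b}$ with $s=h(v,v)$, and $\qf{1,-b}$ represents $\mu$. So $\mu$ is a reduced norm of $(x,b)$. It is therefore a multiplier of this plane and, by cancellation, of its orthogonal complement. Repeating this and adding hyperbolic planes, we may assume
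\[
h=s_1\qf{1,-b_1}\perp s_2\qf{1,-b_2}\perp s_3\qf{1,-b_3},
\]
where $\mu$ is a reduced norm of each $Q_i=(x,b_i)$. Consider the connected group
\[
\mathbf G=\{(q_1,q_2,q_3)\in\textstyle\prod\gGL_1(Q_i)\mid\Nrd q_1=\Nrd q_2=\Nrd q_3\}.
\]
It acts on $Q_1\oplus Q_2\oplus Q_3$ by similitudes of $h$, with multiplier the common reduced norm. By \eqref{eq:mer}, it suffices to show that $\mathbf G$ is rational.

Project $\mathbf G$ to the $F$-vector space $(Q_1\oplus Q_2\oplus Q_3)/K\cdot(1,1,1)$. Let $u_i$ be the orthogonal projection of $q_i$ to $K\subset Q_i$. For $z\in K$, the three elements $q_i+z$ have the same reduced norm if and only if
\[
\operatorname{Tr}_{K/F}\bigl((u_1-u_i)\iota(z)\bigr)=\Nrd q_i-\Nrd q_1\qquad\text{for $i=2,3$.}
\]
This linear system has a unique solution when $u_1,u_2,u_3$ are not collinear. That is a nonempty open condition on $\mathbf G$: take three distinct geometric points of the conic $N(u)=1$. So the projection is birational.
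\end{proof}

\subsection{Case $\deg B\geq8$}

We are free to enlarge $F$, so we assume that there is $\kappa\in K$ with
\begin{equation}\label{eq:kappa}
1-N(\kappa)\notin N(K).
\end{equation}
A generic element $\kappa$ has this property, since $(x,1-N(\kappa))$ is ramified along the conic $N(\kappa)=1$.

View $K$ as a plane over $F$ with quadratic form $N$. This form is anisotropic over every field in which $x$ is not a square. For $u,v\in K^4$, let $P\subset\PP^{15}$ be the scheme of points $(u:v)$ such that
\[
N(u_1)-N(v_1)=\dots=N(u_4)-N(v_4),
\]
and call the common value $\mu$. Let $S$ be the total space of $\mathcal O(2)$ on $\PP^7$. Its points are the pairs $(u,\mu)$ with $u\neq0$, modulo $(u,\mu)\sim(tu,t^2\mu)$. On the open subset $P^\circ=\{u\neq0\}$ we have a morphism
\[
f\colon P^\circ\to S,\qquad(u:v)\mapsto(u,\mu).
\]
The complement of $P^\circ$ is a proper closed subset of $\PP^7$, so every $7$-dimensional subvariety of $P$ meets $P^\circ$.

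The next lemma is the key point. Passing to a fiber square with its exchange involution is a device familiar from Rost's degree formula.

\begin{lemma}\label{lem:parity}
Let $W_1,\dots,W_s\subset P$ be distinct integral subvarieties of dimension $7$. Let $M/F$ be a field extension with embeddings $M\subset F(W_j)$ of finite degree. Suppose that the maps $\Spec F(W_j)\to S$ factor through a single map $\Spec M\to S$, and that $\sum[F(W_j):M]$ is even. Then $\sum\deg W_j$ is even.
\end{lemma}

\begin{proof}
\emph{Step 1: a congruence.} Let $X\subset\PP^{23}$ be the scheme of points $(u:p:p')$, with $u,p,p'\in K^4$, such that $p_i\perp p_i'$ for all $i$ and $N(u_i)-N(p_i)-N(p_i')$ is independent of $i$. Let $\widetilde\PP$ be the blow-up of $\PP^{23}$ along the disjoint subspaces $\{u=p=0\}$ and $\{p'=0\}$. Call the exceptional divisors $e$ and $e'$ respectively, and let $\eta$ be the hyperplane class of $\PP^{23}$.

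Let $T\subset\widetilde\PP\times(\PP^1)^4$ consist of the points over $X$ together with lines $\lambda_1,\dots,\lambda_4\subset K$ such that $p_i\in\lambda_i$ and $p_i'\in\lambda_i^\perp$. Let $l_i$ be the class of a point on the $i$-th factor $\PP^1$. The points $(u:p)$, $(p')$ and $(\lambda_i)$ define a morphism
\[
T\to T_0=\PP^{15}\times\PP^7\times(\PP^1)^4.
\]
The classes $a=\eta-e$, $a'=\eta-e'$ and $l_i$ are pulled back from $T_0$.

For a polynomial $\Phi$ in divisor classes, write $\Phi\equiv0$ if $\Phi$ has even degree on every cycle of $T$ of the appropriate dimension. These polynomials form an ideal. A product of first Chern classes lies in this ideal if the line bundles have sections whose common zero locus has no closed point of odd degree. We claim that
\begin{equation}\label{eq:rel}
ee'\equiv0,\qquad e(\eta+l_i)\equiv0,\qquad e\eta^2\equiv0,\qquad e'\eta^2\prod_{i=1}^3(\eta+l_i)\equiv0.
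\end{equation}
The first relation is clear. On $T$, both $p_i$ and $p_i'$ are sections of line bundles of class $\eta-l_i$. At a point of $e$ where $p_i'=0$, we have $N(p_j')=0$ for all $j$ and $p'\neq0$. So $x$ is a square in the residue field, which gives the second relation. The third follows from it, since $l_i^2=0$.

For the fourth, consider a point of $e'$ where $p_1=p_2=p_3=0$ and where the two linear equations $p_4=\kappa u_4$ hold. There $u\neq0$ and
\[
N(u_1)=N(u_2)=N(u_3)=(1-N(\kappa))N(u_4).
\]
If the point had odd degree, these elements would be nonzero. Then $1-N(\kappa)$ would be a norm over an odd-degree extension, hence over $F$, contrary to \eqref{eq:kappa}. This proves \eqref{eq:rel}.

From \eqref{eq:rel} we get $a^7\equiv\eta^7+e^6\eta+e^7$ and
\[
(a+a')a^3\prod_{i=1}^3(a+l_i)\equiv e'\eta^3\prod_{i=1}^3(\eta+l_i)+e^4(\eta+e)^3\equiv e^6\eta+e^7.
\]
Therefore
\begin{equation}\label{eq:key}
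\eta^7\equiv a^7+(a+a')a^3\prod_{i=1}^3(a+l_i),
\end{equation}
and the right side is pulled back from $T_0$.

\smallbreak
\emph{Step 2: the fiber square.} Let $V=\coprod\Spec F(W_j)$. Let $\mathcal W$ be the complement of the diagonal in $V\times_MV$, with its reduced structure. A morphism from $\mathcal W$ to a projective scheme $Z$ defines a $7$-cycle $[\mathcal W]_Z$. Each point contributes the closure of its image, counted with the degree of the residue field extension, or zero if that degree is infinite. These cycles are compatible with push-forward.

Inseparable degrees are odd, so $V$ has an even number of geometric points over $M$. Hence the first projection $\mathcal W\to V$ has odd degree over each point. For the resulting map to $P$ we obtain
\begin{equation}\label{eq:WP}
\deg[\mathcal W]_P\equiv\sum\deg W_j\bmod2.
\end{equation}

The two projections give points $(u:v)$ and $(u:v')$ of $P^\circ$ with $N(v_i)=N(v_i')$ for all $i$. They are distinct, because $V\to P$ is a monomorphism. Put $p=(v+v')/2$ and $p'=(v-v')/2$. This defines a map $\mathcal W\to X$ that avoids the centers of the blow-up. Lift it to $T$ by taking for $\lambda_i$ the line through $p_i$ if $p_i\neq0$, the line orthogonal to $p_i'$ if $p_i=0\neq p_i'$, and the line through $1$ otherwise.

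The exchange involution of $\mathcal W$ has no fixed geometric point, and it changes $(u:p:p')$ into $(u:p:-p')$. So it leaves the map $\mathcal W\to T_0$ unchanged, and $[\mathcal W]_{T_0}$ is divisible by $2$. By \eqref{eq:key} and the projection formula, $\deg[\mathcal W]_X=\eta^7\cdot[\mathcal W]_T$ is even.

Finally, $[\mathcal W]_P$ is the image of $[\mathcal W]_X$ under the linear projection $(u:p:p')\mapsto(u:p+p')$. Their degrees differ by the degree of a $0$-cycle supported on the intersection of $X$ with the center of projection \cite[Prop.~4.4]{Ful98}. On that intersection $u=0$ and $p'=-p\neq0$, so $N(p_i)=0$ for all $i$. Its closed points thus have even degree. Hence $\deg[\mathcal W]_P$ is even, and \eqref{eq:WP} completes the proof.
\end{proof}

Let $E=F(S)$, let $\xi$ be the first coordinate of $u_1$, and put
\[
\mu_0=\mu/\xi^2,\qquad b_i=N(u_i/\xi)-\mu_0\qquad(i=1,\dots,4).
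\]
The $b_i$ are algebraically independent over $F$, and $\mu_0$ is a reduced norm of each $(x,b_i)_E$. Let $\mathcal N\subset E^\times$ be the group generated by the norms from finite extensions that split all four algebras. It contains $E^{\times2}$, since $K_E$ is such an extension. The following is a quaternion analogue of the phenomenon found for triquadratic extensions in \cite[\S5]{STW82}.

\begin{proposition}\label{prop:norm}
$\mu_0\notin\mathcal N$.
\end{proposition}

\begin{proof}
The generic fiber of $f$ is given by the equations $N(v_i)=b_i$. It has a point over every extension of $E$ that splits the four algebras. So if $\mu_0\in\mathcal N$, then
\[
\mu_0=\prod_jN_{F(Z_j)/E}(g_j),
\]
where each $Z_j\subset P$ is the closure of a closed point of the generic fiber and $g_j\in F(Z_j)^\times$. Let $\Lambda\subset P$ be the linear space $\{v=u\}$. The $7$-cycle $\zeta=\Lambda+\sum\dv(g_j)$ has degree $1$.

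Let $y$ be a prime divisor of $S$ such that $x$ is not a square in $F(y)$. We claim that $y$ has even multiplicity in $f_*\zeta$. Consider an extension to $F(Z_j)$ of the valuation $v_y$. Scale $u$ so that it is integral with nonzero reduction. Then all the $N(v_i)$ are integral. If $x$ is not a square in the residue field, the $v_i$ are integral too, so the valuation has a center on $Z_j\cap P^\circ$. Otherwise its residue degree over $F(y)$ is even. By the formula for the valuation of a norm, the multiplicity of $y$ in $\sum f_*\dv(g_j)$ is therefore congruent to $v_y(\mu_0)$ modulo $2$. Since $\dv(\mu_0)=f_*\Lambda-2\{\xi=0\}$, the claim follows.

Let $\mathcal C$ be the set of components $W$ of $\zeta$ that have odd multiplicity and for which $x$ is not a square in $F(W)$. A subvariety whose function field contains $K$ has even degree. So $\sum_{W\in\mathcal C}\deg W$ is odd.

If a divisor $y$ is dominated by members of $\mathcal C$, then by the claim the sum of their degrees over $y$ is even. Lemma~\ref{lem:parity}, with $M=F(y)$, shows that the sum of their degrees in $\PP^{15}$ is even. Any other $W\in\mathcal C$ dominates a subvariety $y$ of dimension less than $7$. Choose a transcendence basis $z_1,\dots,z_k$ of $F(W)/F(y)$. Lemma~\ref{lem:parity}, with $M=F(y)(z_1^2,z_2,\dots,z_k)$, shows that $\deg W$ is even. Thus $\sum_{W\in\mathcal C}\deg W$ is even, a contradiction.
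\end{proof}

To combine the four algebras into one hermitian form we use Laurent series, following Gille \cite{Gil97}.

\begin{proof}[Proof of Theorem~\ref{thm:odd}(2)]
After adjoining $t_9,\dots,t_n$ and the square roots of $-t_9t_{10},\dots,-t_{n-1}t_n$ to $F$, we may assume $n=8$. Let $\widehat E=E((s_1))\cdots((s_4))$. Embed $F(t_1,\dots,t_8)$ in $\widehat E$ by $t_{2i-1}\mapsto s_i$ and $t_{2i}\mapsto-s_ib_i$. The trace form of $h$ becomes
\[
q=s_1n_1\perp\dots\perp s_4n_4,\qquad\text{where $n_i=\pf{x,b_i}$,}
\]
and $\mu_0\in G(h_{\widehat E})$. Let $\chi\colon\widehat E^\times\to E^\times$ be the leading coefficient homomorphism. By Proposition~\ref{prop:norm} and \eqref{eq:mer}, it suffices to show that $\chi(N_{L/\widehat E}L^\times)\subset\mathcal N$ for every finite extension $L/\widehat E$ over which $q$ is hyperbolic.

Let $v$ be the extension to $L$ of the henselian valuation of $\widehat E$ with value group $\Z^4$. Let $M=\ell((s_1))\cdots((s_4))$ be the maximal unramified subextension. The residue field of $L$ is purely inseparable over $\ell$, hence of odd degree. Taking leading coefficients carries $N_{M/\widehat E}$ to $N_{\ell/E}$. Call a pair $i\neq j$ \emph{linked} if $v(s_is_j)\in2v(L^\times)$. For such a pair, $-cs_is_j$ is a square in $L$ for some $c\in\ell^\times$.

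If no pair is linked, Springer's theorem on residue forms shows that each $n_i$ is hyperbolic over $\ell$. Then $\chi(N_{L/\widehat E}L^\times)\subset N_{\ell/E}(\ell^\times)\subset\mathcal N$.

Suppose exactly one pair is linked, say $\{1,2\}$. Then $n_1\perp-cn_2$, $n_3$ and $n_4$ are hyperbolic over $\ell$. So $n_1\simeq n_2$ over $\ell$, and this form represents $c$. Hence $c$ is a norm from an extension of $\ell$ that splits all four algebras, and $N_{\ell/E}(c)\in\mathcal N$. Norms from $L$ to $M$ are norms from the ramified extension $M(\sqrt{-cs_1s_2})$, so they lie in $M^{\times2}\cdot\{1,cs_1s_2\}$. The inclusion follows.

If two pairs are linked, then $L$ contains a totally ramified biquadratic extension $M(\sqrt\alpha,\sqrt\beta)$ of $M$. Its multiplicative group is generated by $M^\times$, $\sqrt\alpha$, $\sqrt\beta$ and the principal units, all of which have square norm in $M$. The inclusion again follows.
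\end{proof}

By (F1), the forms $q$ and $h$ have the same multipliers and become hyperbolic over the same fields. The orthogonal case of \cite[Th.~1]{Mer96} therefore gives the statement on $\mathbf{PGO}^+(q)$ made in the introduction.

\begin{thebibliography}{KMRT98}

\bibitem[AB25]{AB25} M.~Archita, K.~J. Becher, \emph{Rational connectedness for groups of proper projective similitudes}, arXiv:2506.21717 (version of June 2025).

\bibitem[AB26]{AB26} M.~Archita, K.~J. Becher, \emph{Totally decomposable algebras with involution and $R$-triviality}, arXiv:2602.10302.

\bibitem[BL90]{BL90} E.~Bayer-Fluckiger, H.~Lenstra, \emph{Forms in odd degree extensions and self-dual normal bases}, Amer. J. Math. \textbf{112} (1990), 359--373.

\bibitem[BMT04]{BMT04} G.~Berhuy, M.~Monsurr\`o, J.-P. Tignol, \emph{Cohomological invariants and $R$-triviality of adjoint classical groups}, Math. Z. \textbf{248} (2004), 313--323.

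\bibitem[BR26]{BR26} K.~J. Becher, R.~Rasson, \emph{Constructing non-$R$-trivial proper projective similitudes in low transcendence degree}, arXiv:2612.00405.

\bibitem[BST93]{BST93} E.~Bayer-Fluckiger, D.~B. Shapiro, J.-P. Tignol, \emph{Hyperbolic involutions}, Math. Z. \textbf{214} (1993), 461--476.

\bibitem[BT18]{BT18} D.~Barry, J.-P. Tignol, \emph{Outer automorphisms of adjoint groups of type $\mathsf D$ and non-rational adjoint groups of outer type $\mathsf A$}, arXiv:1807.00535.

\bibitem[Dej01]{Dej01} I.~Dejaiffe, \emph{Formes antihermitiennes devenant hyperboliques sur un corps de d\'eploiement}, C. R. Acad. Sci. Paris S\'er. I \textbf{332} (2001), 105--108.

\bibitem[EKM08]{EKM08} R.~Elman, N.~Karpenko, A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, AMS Colloq. Publ. \textbf{56}, 2008.

\bibitem[EL73]{EL73} R.~Elman, T.~Y. Lam, \emph{Quadratic forms and the $u$-invariant. I}, Math. Z. \textbf{131} (1973), 283--304.

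\bibitem[Ful98]{Ful98} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Gil97]{Gil97} P.~Gille, \emph{Examples of non-rational varieties of adjoint groups}, J. Algebra \textbf{193} (1997), 728--747.

\bibitem[KMRT98]{KMRT98} M.-A. Knus, A.~Merkurjev, M.~Rost, J.-P. Tignol, \emph{The book of involutions}, AMS Colloq. Publ. \textbf{44}, 1998.

\bibitem[Lam05]{Lam05} T.~Y. Lam, \emph{Introduction to quadratic forms over fields}, Grad. Stud. Math. \textbf{67}, AMS, 2005.

\bibitem[Mer96]{Mer96} A.~S. Merkurjev, \emph{$R$-equivalence and rationality problem for semisimple adjoint classical algebraic groups}, Publ. Math. IH\'ES \textbf{84} (1996), 189--213.

\bibitem[MT95]{MT95} A.~S. Merkurjev, J.-P. Tignol, \emph{The multipliers of similitudes and the Brauer group of homogeneous varieties}, J. reine angew. Math. \textbf{461} (1995), 13--47.

\bibitem[PS15]{PS15} R.~Preeti, A.~Soman, \emph{Adjoint groups over $\mathbb Q_p(X)$ and $R$-equivalence -- revisited}, arXiv:1512.02480.

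\bibitem[PSS01]{PSS01} R.~Parimala, R.~Sridharan, V.~Suresh, \emph{Hermitian analogue of a theorem of Springer}, J. Algebra \textbf{243} (2001), 780--789.

\bibitem[PTW12]{PTW12} R.~Parimala, J.-P. Tignol, R.~M. Weiss, \emph{The Kneser--Tits conjecture for groups with Tits-index $E_{8,2}^{66}$ over an arbitrary field}, Transform. Groups \textbf{17} (2012), 209--231.

\bibitem[Sch70]{Sch70} W.~Scharlau, \emph{Induction theorems and the structure of the Witt group}, Invent. Math. \textbf{11} (1970), 37--44.

\bibitem[Sch85]{Sch85} W.~Scharlau, \emph{Quadratic and Hermitian forms}, Springer, 1985.

\bibitem[STW82]{STW82} D.~B. Shapiro, J.-P. Tignol, A.~R. Wadsworth, \emph{Witt rings and Brauer groups under multiquadratic extensions. II}, J. Algebra \textbf{78} (1982), 58--90.

\bibitem[VK85]{VK85} V.~E. Voskresenski\u\i, A.~A. Klyachko, \emph{Toric Fano varieties and systems of roots}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{48} (1984), 237--263.

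\end{thebibliography}
\end{document}
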